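# Reconstructing dipolar rotor ground states and their signs from one basis at any coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polar molecules held in a row of fullerene cages form a chain of interacting quantum rotors. Its ground state has previously been reconstructed from free-rotor basis data numerically, for up to eight sites and with the signs of the amplitudes discarded. We prove that the same data determine the state, signs included, for every chain length $N$ and interaction strength, given only the form of the Hamiltonian. Each unknown coupling is encoded in the probability that two rotors carry the same large angular momentum. An explicit estimator recovers all couplings above any fixed threshold to relative accuracy $\varepsilon$ from $\exp[O(\log^{10}(1/\varepsilon))]\log N$ measurements. For a chain with unknown spacings, a quasi-polynomial number of measurements then specifies an exactly symmetric state with any inverse-polynomial total energy error. The proof needs no spectral gap and truncates neither the rotor Hilbert space nor the dipolar tail.

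## I. Introduction

Quantum simulators produce projective measurement data in abundance, but often in only one convenient basis. If the wavefunction is nonnegative in that basis, a generative model of the outcomes is also a model of the state [1]. Otherwise the data contain only the moduli of the amplitudes, and the usual remedy is to measure in further bases [1,2].

Chains of dipolar endofullerenes [3,4] present this difficulty, because their Hamiltonian is not stoquastic in the free-rotor basis. De Vlugt, Iouchtchenko, Merali, Roy and Melko [5] found numerically that the negative amplitudes carry little weight in short chains. They trained a restricted Boltzmann machine (RBM) on free-rotor data for $N\le8$ and $\ell\le3$, reaching an energy error of 5% of the gap. Such a model converges at best to the modulus of the wavefunction, and its samples violate the conservation laws. Recurrent networks have since been used to impose a conservation law in the reconstruction of sign-free spin states [6].

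A second strategy is to learn the Hamiltonian and let it define the state. Methods that do this from one eigenstate use expectation values of the interaction terms, or of their products or commutators [7–9]. None of these is diagonal in the free-rotor basis. The guarantees of Ref. [10] also require changes of basis, together with a bound on a relaxation time. Arguments of Hohenberg–Kohn type [11] identify terms that are diagonal in the measured basis, whereas dipolar couplings are off-diagonal. Signs can be recovered numerically from moduli when the Hamiltonian is already known [12]. We know of no earlier guarantee for reconstructing these chains from free-rotor data.

In this paper we give one. We first show that the ground state has an exact positivity property in an overcomplete set of functions. We use it to derive a formula for each coupling in terms of two-site probabilities at high angular momentum $\ell$. Direct use of this formula would take exponentially many measurements, so we prove that the probabilities can be extrapolated from much smaller $\ell$. This leads to the bounds in Theorems 1 and 2, which hold in both phases and at the critical point. All results are analytical.

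## II. Chains of Dipolar Rotors

### A. Hamiltonian and Measurement Data

Rotor $i$ has orientation $\mathbf n_i=(x_i,y_i,z_i)\in S^2$ and kinetic energy $K_i=\mathbf L_i^2$, with eigenvalues $\lambda_\ell=\ell(\ell+1)$. Integrals over $S^2$ use the normalized measure. We consider

$$
H=\sum_iK_i-\sum_{i<j}g_{ij}W(\mathbf n_i,\mathbf n_j),\qquad W(\mathbf a,\mathbf b)=2a_zb_z-a_xb_x-a_yb_y,\tag{1}
$$

and abbreviate $W_{ij}=W(\mathbf n_i,\mathbf n_j)$. The couplings are unknown, apart from

$$
g_{ij}=g_{ji}\ge0,\qquad \sum_{j\ne i}g_{ij}\le J.\tag{2}
$$

The constant $J$ may be arbitrarily large. A chain with dimensionless spacings $R_i\in[R_-,R_+]$ has

$$
g_{ij}=(R_i+\dots+R_{j-1})^{-3},\tag{3}
$$

and satisfies Eq. (2) with $J=3R_-^{-3}$. The model of Ref. [5] is the case $R_i=R$.

Since $H$ is a Schrödinger operator on a compact connected manifold, its normalized ground state $\psi$ is unique, smooth and positive as a function of the orientations. It is therefore invariant under global inversion and under rotations about $z$. In other words, $\sum_i\ell_i$ is even and $\sum_im_i=0$. We denote its energy by $E$. One measurement returns all the labels $(\ell_i,m_i)$ on a fresh copy of $\psi$.

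We analyze one pair at a time, relabel its sites 1 and 2, and put $g=g_{12}$. The other rotors form the *environment*, with Hilbert space $\mathcal E$ and Hamiltonian $H_{\rm env}$. The eigenvalue equation reads

$$
(K_1+K_2+G)\psi=T\psi,\qquad G=H_{\rm env}-E,\tag{4}
$$

where $T$ is the sum of the terms $g_{ij}W_{ij}$ that touch site 1 or 2. Adding a rotor in its $\ell=0$ state costs no energy, so $E$ is at most the ground state energy of any subsystem. Together with $|W_{ij}|\le2$, this gives

$$
G\ge0,\qquad |T|\le4J,\qquad K_i\le H-E+2J.\tag{5}
$$

Unless stated otherwise, $g\ge g_0$ for a fixed $g_0>0$. Positive constants $C$ and $c$ may change from line to line. All constants depend only on $J$ and $g_0$, and never on $N$.

### B. Sign Structure and Hidden Positivity

The positive off-diagonal elements of $H$ cannot be removed by rephasing the free-rotor states. On three sites of a chain, consider $|00,00,00\rangle$, $|11,1{-1},00\rangle$ and $|11,00,1{-1}\rangle$. With Condon–Shortley phases, the elements of $-H$ around this triangle have signs $+,-,+$. Their product is negative and invariant under rephasing [13].

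A different kind of positivity does hold. Define

$$
\xi_\alpha=(\mathrm i\cos\alpha,\mathrm i\sin\alpha,1),\qquad w_\alpha(\mathbf n)=\xi_\alpha\cdot\mathbf n,
$$

and write $\langle\cdot\rangle$ for the average over the angles. Then

$$
\xi_\alpha\cdot\xi_\beta=1-\cos(\alpha-\beta)\ge0,\qquad W_{ij}=2\langle w_\alpha(\mathbf n_i)w_\alpha(\mathbf n_j)\rangle,\qquad P_\ell(z)=\langle w_\alpha^\ell\rangle.\tag{6}
$$

The last identity is Laplace's formula for the Legendre polynomial.

Call any product of factors $w_\alpha(\mathbf n_i)$ a *monomial*. Let $\mathcal C$ be the $L^2$ closure of the nonnegative combinations of monomials, and write $u\succeq v$ when $u-v\in\mathcal C$. Multiplication by a monomial or by $W_{ij}$ preserves $\mathcal C$. Cones preserved by the heat semigroup are familiar from proofs of Griffiths inequalities for ferromagnetic rotors [14,15]. The present cone accommodates the frustrated dipolar interaction.

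**Lemma 1.**

(a) The operators $e^{-\tau K_i}$, $e^{-\tau G}$ and $e^{-\tau H}$ for $\tau\ge0$ preserve $\mathcal C$, as does integration over $\mathbf n_i$. Moreover, $\psi\in\mathcal C$.

(b) If $u\succeq v\succeq0$, then $\|u\|\ge\|v\|$.

(c) A monomial $\phi$ with $r$ factors on site $i$ obeys $e^{-\tau K_i}\phi\succeq e^{-\tau\lambda_r}\phi$. Every $\phi\in\mathcal C$ obeys $e^{-K_i}\phi\succeq\frac12\int\phi\,d\mathbf n_i$.

*Proof.* On a homogeneous polynomial of degree $r$, $K_i=\lambda_r-\nabla^2$, with $\nabla^2$ the Laplacian of $\mathbb R^3$. Acting on a monomial, $\nabla^2$ deletes pairs of factors with coefficients $\xi_\alpha\cdot\xi_\beta\ge0$. Set $\phi_r=\phi$ and $\phi_{s-2}=\nabla^2\phi_s/\lambda_s$. Then $\phi_s\in\mathcal C$ and

$$
-K_i\phi_s=\lambda_s(\phi_{s-2}-\phi_s).
$$

Hence $e^{-\tau K_i}\phi$ is the mean of $\phi_{s(\tau)}$ for a Markov chain that starts at $r$ and jumps from $s$ to $s-2$ at rate $\lambda_s$. This proves that $\mathcal C$ is preserved. The event of no jump gives the first claim in (c).

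Letting $\tau\to\infty$ shows that $\int\phi\,d\mathbf n_i$ equals $\phi_0\in\mathcal C$ for even $r$ and vanishes for odd $r$. As in Kingman's coalescent [16], the mean time to reach $0$ is bounded uniformly in even $r$, here by $\sum_{s=2,4,\dots}\lambda_s^{-1}<1/2$. Markov's inequality gives the second claim in (c).

The Dyson series for $e^{-\tau G}$ and $e^{-\tau H}$ now preserve $\mathcal C$ term by term. The state $\psi$ is a positive multiple of $\lim_{\tau\to\infty}e^{-\tau(H-E)}1$, which completes (a).

Finally, $\overline{w_\alpha}=w_{\alpha+\pi}$ and monomials have nonnegative integrals. Inner products within $\mathcal C$ are therefore nonnegative, which gives (b). ∎

One consequence is an exact partial sign rule. By Eq. (6), every amplitude with all $m_i=0$ is nonnegative.

## III. Quantum State Reconstruction

### A. High Angular Momentum Probabilities

The reconstruction uses only the two-site probabilities

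$$
p_\ell=\Pr[\ell_1=\ell_2=\ell,\ m_1=m_2=0].
$$

The reason is that the direct coupling raises both angular momenta in one step, while the environment needs two. We therefore expect $p_\ell$ to contain the factor $g^{2\ell}$, and define $F_\ell$ by

$$
\nu_\ell^2\,p_\ell=g^{2\ell}F_\ell,\qquad \nu_\ell=(2/3)^\ell(2\ell+1)!!\,(2\ell-1)!!.\tag{7}
$$

To study $F_\ell$, introduce the vectors in $\mathcal E$

$$
f_{\ell\ell'}(\alpha,\alpha')=a_\ell a_{\ell'}\int\psi\,w_\alpha(\mathbf n_1)^\ell\,w_{\alpha'}(\mathbf n_2)^{\ell'}d\mathbf n_1d\mathbf n_2,\qquad a_\ell=\frac{(2\ell+1)!!}{\ell!}.\tag{8}
$$

By the addition theorem, this is the $(\ell,\ell')$ component of $\psi$, extended as a harmonic polynomial and evaluated at the null vectors $\xi_\alpha,\xi_{\alpha'}$. At these points the interaction is $W=2+\cos(\alpha-\alpha')$. Laplace's formula gives

$$
\sqrt{F_\ell}=\Big(\frac2{3g}\Big)^{\ell}(\ell!)^2\,\|\langle f_{\ell\ell}\rangle\|.\tag{9}
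$$

**Proposition 1.** There is a constant $\kappa$ such that $\ell^{-\kappa}\le F_\ell\le\ell^\kappa$ for all $\ell\ge2$. For every pair, including those with $g<g_0$,

$$
g=\lim_{\ell\to\infty}(\nu_\ell^2\,p_\ell)^{1/(2\ell)}.\tag{10}
$$

The free-rotor distribution thus determines $H$, and hence $\psi$, within the whole class (2).

*Proof.* The upper bound is derived in Appendix B. For the lower bound, let $H_0=K_1+K_2+G$. Equation (4) implies

$$
\psi=e^{-\tau H_0}\psi+\int_0^\tau e^{-\tau'H_0}T\psi\,d\tau',
$$

and both terms lie in $\mathcal C$. The first term at $\tau=1$ gives $\psi\succeq v_0:=\frac14e^{-G}f_{00}$, by Lemma 1(c).

Suppose that $\psi\succeq(gW_{12})^{s-1}v_{s-1}$ for an environment vector $v_{s-1}\in\mathcal C$. Then $T\psi\succeq(gW_{12})^sv_{s-1}$. The second term with $\tau\to\infty$, together with Lemma 1(c), gives

$$
\psi\succeq(gW_{12})^sv_s,\qquad v_s=(2\lambda_s+G)^{-1}v_{s-1}\in\mathcal C.
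$$

The map (8) preserves the order, so $f_{\ell\ell}\succeq g^\ell W^\ell v_\ell$. Since $\sum_{s\ge1}(2\lambda_s)^{-1}=1/2$ and $G\ge0$, the spectral theorem yields

$$
\|v_\ell\|\ge\frac{\|e^{-3G/2}f_{00}\|}{4\cdot2^\ell\,\ell!\,(\ell+1)!}.
$$

The heat kernel of $S^2$ at time 2 is smaller than 2. The Feynman–Kac formula therefore gives the pointwise bound

$$
\psi\le e^{8J}e^{-2H_0}\psi\le4e^{8J}e^{-2G}f_{00}.
$$

Hence $\|e^{-3G/2}f_{00}\|\ge e^{-8J}/4$. By Lemma 1(b) and Eq. (9),

$$
\sqrt{F_\ell}\ge\frac{e^{-8J}\langle(W/3)^\ell\rangle}{16(\ell+1)}\ge c\,\ell^{-3/2}.
$$

Equation (10) follows for $g>0$ by choosing $g_0=g$. For $g=0$, Appendix B bounds the upper limit by every $g_0>0$. ∎

Using Eq. (10) at a single $\ell$ gives an error bound of order $(\log\ell)/\ell$, while $p_\ell$ is factorially small. The next result, proved in Appendix C, allows us to infer the probabilities at large $\ell$ without observing those events.

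**Proposition 2.** There is a constant $C_1\ge1$ with the following property. For every integer $k\ge1$, put $\rho=C_1k^3$. Then there is a function $\mathcal F$, holomorphic on $\operatorname{Re}u>\log\rho$, such that

$$
|\mathcal F(u)|\le e^{C|u|},\qquad |F_s-\mathcal F(\log s)|\le e^{-ck}s^C\quad\text{for all integers }s>\rho.\tag{11}
$$

The constants do not depend on $k$.

### B. Coupling Estimator

Given an accuracy $\varepsilon$, set

$$
U=\log(1/\varepsilon),\quad n=\lceil C_2U^3\rceil,\quad k=\lceil C_3n\log U\rceil,\quad L=\lceil8C_1k^3\rceil,\tag{12}
$$

with constants $C_2,C_3$ fixed below. The input consists of the empirical frequencies $\hat p_{s_j}$ at the levels $s_j=L+j$, $1\le j\le n$.

Start from $S=s_1$ and $\hat g=(\nu_S^2\hat p_S)^{1/(2S)}$. Repeat the following steps until $S\ge\varepsilon^{-2}$.

1. Replace $S$ by $32S$.
2. Map the disk with diameter $[\log L-1,\log S+1]$ onto the unit disk by a translation and a dilation. Let $v_j$ and $v_*$ be the images of $\log s_j$ and $\log S$.
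3. With the Blaschke product $\mathcal B(v)=\prod_j(v-v_j)/(1-v_jv)$, compute

$$
\hat Y=\sum_{j=1}^n\frac{\mathcal B(v_*)}{(v_*-v_j)\mathcal B'(v_j)}\,\frac{\nu_{s_j}^2\hat p_{s_j}}{\hat g^{2s_j}}.\tag{13}
$$

4. Replace $\hat g$ by $\hat g\,\hat Y^{1/(2S)}$.

Equation (13) is a classical rational interpolation formula [17]. If the procedure meets a root of a nonpositive number, it returns an arbitrary value. After the frequencies are counted, it takes $\mathrm{poly}(U)$ arithmetic operations per pair and never solves a many-body problem.

### C. Results

**Theorem 1.** Let $H$ satisfy Eqs. (1) and (2), and let $0<\varepsilon,\eta\le1/3$. Given

$$
M\ge\exp\!\big[C\log^{10}(1/\varepsilon)\big]\,\log(N/\eta)
$$

free-rotor measurements of $\psi$, with probability at least $1-\eta$ the estimates satisfy $|\log(\hat g_{ij}/g_{ij})|\le\varepsilon$ for all pairs with $g_{ij}\ge g_0$.

*Proof.* By running the estimator at a higher accuracy if necessary, we may assume that $\varepsilon$ is below a suitable constant. Since $L=O(U^9\log^3U)$, we then have $\log L\le10\log U$, and $\log S\le3U$ throughout.

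Proposition 1 gives $p_{s_j}\ge e^{-CL\log L}$. By the Chernoff bound and a union bound, $e^{2k+CL\log L}\log(N/\eta)$ measurements ensure, with probability at least $1-\eta$, that

$$
|\hat p_{s_j}/p_{s_j}-1|\le e^{-k}
$$

for all $j$ and all relevant pairs. This is within the stated budget, because $L\log L=O(U^{10})$. We work on this event.

Let $\gamma=\log(g/\hat g)$. We claim that initially, and after each round,

$$
|\gamma|\le\frac{(\kappa+1)\log S}{2S}.\tag{14}
$$

The initial case follows from Proposition 1. After step 1 of a round, the previous bound gives $|\gamma|S\le CU$. The disk of step 2 lies in $\operatorname{Re}u>\log\rho$ and has radius $r\le2U$. On it, $|u|\le4U$ and $|e^u|\le eS$. Thus

$$
Y(u)=\exp(2\gamma e^u)\,\mathcal F(u)
$$

is holomorphic there and bounded by $e^{CU}$. By Eq. (11), each data value in Eq. (13) differs from $Y(\log s_j)$ by at most $e^{CU-ck}$. The same bound holds for the difference between $Y(\log S)$ and $e^{2\gamma S}F_S$.

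Regard $Y$ as a function of $v$, and apply the residue theorem to $Y(v)/[\mathcal B(v)(v-v_*)]$ on the unit circle, where $|\mathcal B|=1$. With the exact values $Y(v_j)$, Eq. (13) reproduces $Y(v_*)$ up to $r\,|\mathcal B(v_*)|\sup|Y|$. The points $v_j$ and $v_*$ are at least $1/r$ from the circle, so

$$
1-\Big|\frac{v_*-v_j}{1-v_jv_*}\Big|^2=\frac{(1-v_j^2)(1-v_*^2)}{(1-v_jv_*)^2}\ge\frac1{4r^2}.
$$

It follows that $|\mathcal B(v_*)|\le e^{-n/(8r^2)}\le e^{-C_2U/32}$.

These points are also separated from one another by at least $1/(2Lr)$. The absolute values of the coefficients in Eq. (13) therefore sum to at most $e^{Cn\log U}$. Altogether,

$$
|\hat Y-e^{2\gamma S}F_S|\le e^{CU}\big(e^{-C_2U/32}+e^{Cn\log U-ck}\big),
$$

where $C$ and $c$ do not depend on $C_2$ or $C_3$.

Proposition 1 gives $e^{2\gamma S}F_S\ge e^{-CU}$. For large enough $C_2$ and $C_3$, $\hat Y$ is thus within a factor of 2 of this quantity. After step 4,

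$$
|\gamma|\le\frac{|\log F_S|+\log2}{2S},
$$

which proves Eq. (14). At termination $S\ge\varepsilon^{-2}$, so $|\gamma|\le\varepsilon$. ∎

For the chain (3), take $g_0=R_+^{-3}$ and set $\hat R_i=\hat g_{i,i+1}^{-1/3}$. Let $\hat H$ be the Hamiltonian with these spacings. The reconstructed state is its ground state $\hat\psi$.

**Theorem 2.** Fix any $0<R_-\le R_+$, and let $0<\varepsilon,\eta\le1/3$. For every $N\ge2$ and all unknown spacings $R_i\in[R_-,R_+]$, a data set of size

$$
M\ge\exp\!\big[C\log^{10}(N/\varepsilon)\big]\,\log(1/\eta)
$$

gives, with probability at least $1-\eta$,

$$
\langle\hat\psi|H|\hat\psi\rangle-E\le\varepsilon,\qquad 1-|\langle\hat\psi|\psi\rangle|^2\le\varepsilon/\Delta.\tag{15}
$$

Here $\Delta$ is the gap of $H$ in the sector with $\sum_im_i=0$ and $\sum_i\ell_i$ even, and $\hat\psi$ lies exactly in that sector. For an energy error $\varepsilon$ *per rotor*, $\exp[C\log^{10}(1/\varepsilon)]\log(N/\eta)$ measurements suffice.

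*Proof.* Apply Theorem 1 with accuracy $\varepsilon'\le1/3$. Every sum of spacings is then correct within a factor $e^{\varepsilon'/3}$. Hence every coupling, at any distance, is correct within a factor $e^{\varepsilon'}$, and $\|\hat H-H\|\le2NJ\varepsilon'$. The variational principle for $\hat H$ gives

$$
\langle\hat\psi|H|\hat\psi\rangle-E\le2\|\hat H-H\|\le4NJ\varepsilon'.
$$

Choose $\varepsilon'=\min\{1/3,\varepsilon/(4NJ)\}$ for the total energy, and $\min\{1/3,\varepsilon/(4J)\}$ for the energy per rotor.

The symmetries of $\hat\psi$ follow from Sec. II A. Within that sector, $H-E\ge\Delta(1-|\psi\rangle\langle\psi|)$, which gives the fidelity bound. ∎

The learning criterion of Ref. [5] is the energy error divided by the first excitation gap $\Delta E_1\le\Delta$. Theorem 2 meets any threshold $\delta$ on taking $\varepsilon\le\delta\,\Delta E_1$. The cost is quasi-polynomial in $N/\delta$ whenever the gap closes no faster than a power of $N$.

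## IV. Discussion

We have shown that measuring only in the free-rotor basis places no limit on the accuracy with which a dipolar rotor ground state can be reconstructed. Compared with Ref. [5], the guarantee extends to all chain lengths, coupling strengths and accuracy thresholds, and it allows all $N-1$ spacings to be unknown. The fidelity in Eq. (15) refers to the true signed wavefunction, and both conservation laws hold exactly.

The result has several limitations:

- It uses the form (1) of the Hamiltonian, which an RBM does not need.
- The state is returned through its Hamiltonian. Computing its amplitudes is a separate task, for instance for the density matrix renormalization group [4], and we do not bound that cost.
- The energy bound is unconditional, but the fidelity bound involves a gap that we have not estimated.
- The estimator relies on rare events, and its constants are far too large to compete with an RBM on eight sites. The theorems concern scaling.

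It remains open whether polynomially many measurements suffice at every coupling. A second question is which other systems with unbounded local Hilbert spaces reveal their signs in this way. Momentum tails are known to carry local information in quantum gases with contact interactions [18]. For smooth interactions the tail could in principle be reduced by cancellations, and in the dipolar chain it is Lemma 1 that rules this out.

## Appendix A: Regularity of the Environment

The operator $G$ is unbounded and extensive. To control its powers uniformly in $N$, we use a norm in the spirit of Nelson's analytic vectors [19].

Fix $k\ge1$ and put $\Lambda=C_0k$, with $C_0$ a large constant. A *word* $w$ is a product of letters $L_i^\mu$, of weight 1, and $G$, of weight 3. Here $i$ runs over all sites and $\mu$ over Cartesian components. Writing $|w|$ for the total weight, define for smooth $v$

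$$
\|v\|_*=\max_{|w|\le3k}\Lambda^{-|w|}\|wv\|.
$$

The empty word is included. Environment vectors are regarded as constant in $\mathbf n_1,\mathbf n_2$.

**Lemma 2.** Let $\varphi$ be a product of at most two coordinates, and let $\lambda>1$. Then

$$
\|\varphi v\|_*\le4\|v\|_*,\qquad(\lambda-1)\|v\|_*\le\|(\lambda+G)v\|_*,\qquad\|\psi\|_*=1.
$$

*Proof.* The commutator $[L_i^\nu,n_i^\mu]$ is zero or a coordinate times a phase, and

$$
[K_i,n_i^\mu]=2n_i^\mu+2\mathrm i\sum_{\nu\sigma}\epsilon^{\nu\mu\sigma}n_i^\sigma L_i^\nu.
$$

Move a coordinate to the left past one letter. The extra terms consist of a coordinate followed by a word of smaller weight, and their coefficients have total modulus at most 6. Passing a whole word therefore costs at most a factor $(1+6/\Lambda)^{3k}\le2$. For $|w_1|+|w_2|\le3k$ this gives

$$
\|w_1\varphi w_2v\|\le4\Lambda^{|w_1|+|w_2|}\|v\|_*,\tag{A1}
$$

and the first claim follows.

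Both $[G,L_i^\mu]$ and $[H,L_i^\mu]$ are sums of products of two coordinates, with coefficients of total modulus at most $4J$. Summing over the letters of $w_2$, we find

$$
\|w_1[G,w_2]v\|\le48Jk\,\Lambda^{|w_1|+|w_2|-1}\|v\|_*\le\Lambda^{|w_1|+|w_2|}\|v\|_*.\tag{A2}
$$

The same holds for $[H,w_2]$ if $w_2$ contains no $G$. The second claim follows from $(\lambda+G)wv=w(\lambda+G)v+[G,w]v$ and $G\ge0$.

For the third claim, consider a nonempty word $w$. If $w=w_1Gw_2$, Eq. (4) gives

$$
w\psi=w_1w_2(T-K_1-K_2)\psi+w_1[G,w_2]\psi.
$$

Since $K_1+K_2$ is a sum of six words of weight 2, Eqs. (A1) and (A2) bound the norm by $C\Lambda^{|w|-1}\|\psi\|_*$.

If $w=L_i^\mu w'$ contains no $G$, then Eq. (5) gives

$$
\|w\psi\|^2\le\|w'\psi\|\,\big(\|[H,w']\psi\|+2J\|w'\psi\|\big)\le(1+2J)\Lambda^{2|w|-2}\|\psi\|_*^2.
$$

For large $C_0$, both cases yield $\Lambda^{-|w|}\|w\psi\|\le\frac12\|\psi\|_*$. The maximum is finite, so it is attained by the empty word. ∎

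## Appendix B: Upper Bound on the Amplitudes

Parametrize the null vectors by $\zeta\in\mathbb C^2$ through

$$
\xi(\zeta)=\Big(\tfrac{\mathrm i}2(\zeta_1^2+\zeta_2^2),\ \tfrac12(\zeta_1^2-\zeta_2^2),\ \zeta_1\zeta_2\Big),\qquad|\zeta|^2:=\tfrac12(|\zeta_1|^2+|\zeta_2|^2).
$$

The choice $\zeta=(e^{\mathrm i\alpha/2},e^{-\mathrm i\alpha/2})$ gives $\xi_\alpha$. Equation (8) then extends to a polynomial $f_{\ell\ell'}(\zeta,\zeta')$, homogeneous of degrees $2\ell$ and $2\ell'$.

On one site, multiplication by $n^\mu$ becomes

$$
(X^\mu f)_\ell=\xi^\mu(\zeta)f_{\ell-1}-\frac{\xi^\mu(\partial_{\zeta_2},-\partial_{\zeta_1})f_{\ell+1}}{(2\ell+1)(2\ell+3)},\qquad f_{-1}=0.\tag{B1}
$$

Indeed, for a harmonic polynomial $\phi$ of degree $\ell+1$, the degree-$\ell$ part of $n^\mu\phi$ is $\partial_\mu\phi/(2\ell+3)$. The form of the second term can be checked on the spanning set $\phi=(\xi(\upsilon)\cdot\mathbf n)^{\ell+1}$, using $\xi(\upsilon)\cdot\xi(\zeta)=-\frac12(\upsilon_1\zeta_2-\upsilon_2\zeta_1)^2$.

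With primes referring to site 2, Eq. (4) becomes

$$
(\lambda_\ell+\lambda_{\ell'}+G)f_{\ell\ell'}=\Big[\Big(gW(X,X')+\sum_{j>2}\big[g_{1j}W(X,\mathbf n_j)+g_{2j}W(X',\mathbf n_j)\big]\Big)f\Big]_{\ell\ell'}.\tag{B2}
$$

Call $t=\ell+\ell'$ the level. The only term on the right from level $t-2$ is $gW(\xi,\xi')f_{\ell-1,\ell'-1}$. The others come from levels $t-1,\dots,t+2$.

Define

$$
\omega=\max\Big\{\frac{|W(\xi,\xi')|}{|\zeta|^2|\zeta'|^2},\frac12\Big\},\qquad\Omega_{\ell\ell'}=e^{-|\ell-\ell'|}\,|\zeta|^{2\ell}|\zeta'|^{2\ell'}\,\omega^{\min(\ell,\ell')},
$$

$$
B_t=\max_{\ell+\ell'=t}\ \sup_{\zeta,\zeta'\ne0}\frac{\|f_{\ell\ell'}(\zeta,\zeta')\|_*}{\Omega_{\ell\ell'}}.
$$

Environment words commute with the integral in Eq. (8). Lemma 2 therefore gives the crude bound $B_t\le C^{t+1}$.

Both terms of Eq. (B1) are uniformly bounded in these weights. For the first this is immediate. For the second, use Cauchy's estimate on a polydisc of radius $|\zeta|/(2\ell+2)$. On this polydisc $\log|\zeta|$ and $\log\omega$ vary by $O(1/(\ell+1))$, so $\Omega_{\ell+1,\ell'}$ varies by a bounded factor. The two derivatives cost $C(\ell+1)^2/|\zeta|^2$, and the denominator cancels the growth in $\ell$.

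The term from level $t-2$ contributes at most $gB_{t-2}$, by the definition of $\omega$. Since $\lambda_\ell+\lambda_{\ell'}-1\ge t^2/2$ for $t\ge1$, Lemma 2 gives, for $t\ge2$,

$$
\frac{t^2}2B_t\le gB_{t-2}+C\sum_{r=-1}^2B_{t+r}.\tag{B3}
$$

We solve this by comparison. Let

$$
\theta_t=\frac{(g/2)^{t/2}}{\Gamma(t/2+1)^2},\qquad\beta_t=t^q\theta_t.
$$

Then $g\theta_{t-2}=t^2\theta_t/2$, $\theta_{t-1}\le Ct\,\theta_t$, and $\theta_{t+1},\theta_{t+2}\le C\theta_t$. For $t\ge4q$, the right side of Eq. (B3) evaluated on $\beta$ is at most

$$
\frac{t^2}2\beta_t\Big(1-\frac qt+\frac{C'}t\Big),
$$

with $C'$ independent of $q$. Choosing $q=C'+1$ makes $\beta$ a strict supersolution.

Choose also a constant $D>1$ that exceeds the base in the crude bound. The sequence $D^t$ is a supersolution for all $t$ above some constant $t_0\ge4q$. For any $\chi>0$, the positive part $(B_t-\chi D^t)_+$ has finite support and obeys Eq. (B3) for $t\ge t_0$. Its ratio to $\beta_t$, taken over $t\ge1$, cannot have a positive maximum at $t\ge t_0$. For $t<t_0$ the ratio is bounded by a constant. Letting $\chi\to0$ gives

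$$
B_t\le Ct^q\theta_t\qquad(t\ge1),\tag{B4}
$$

with $C$ and $q$ independent of $k$.

At real angles $\Omega_{\ell\ell}\le3^\ell$, so Eq. (9) gives $\sqrt{F_\ell}\le C\ell^q$. If $g<g_0$, Eq. (B3) remains true with $g_0$ in place of $g$, and the same argument gives $\nu_\ell\sqrt{p_\ell}\le C\ell^qg_0^\ell$. This completes the proof of Proposition 1.

## Appendix C: Holomorphic Interpolation

We prove Proposition 2 in three steps. All constants are independent of $k$.

### 1. A slowly varying recursion

For $s\ge1$ and $d\in\mathbb Z$, let $\bar d\in\{0,1\}$ be the parity of $d$. Set

$$
\ell=s+\frac{\bar d+d}2,\qquad\ell'=s+\frac{\bar d-d}2,\qquad t=2s+\bar d.
$$

With $W=2+\cos(\alpha-\alpha')$, define

$$
b_s(d;\alpha,\alpha')=\frac{f_{\ell\ell'}(\alpha,\alpha')}{\sigma_tW^s},\qquad\sigma_t=\frac{(g/2)^s}{(s!)^2s^{\bar d}}.
$$

We put $b_s(d)=0$ if $\ell$ or $\ell'$ is negative. The ratio $\sigma_t/\theta_t$ is bounded above and below.

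On the strip $|\operatorname{Im}\alpha|,|\operatorname{Im}\alpha'|\le1/10$, we have $|W|\ge0.97$ and $1\le|\zeta|^2,|\zeta'|^2\le1.01$. Also $s-|d|/2\le\min(\ell,\ell')\le s$. Equation (B4) therefore gives $\|b_s(d;\alpha,\alpha')\|_*\le Cs^qe^{-|d|/2}$ on the strip. The Fourier coefficients in $\alpha,\alpha'$ consequently obey

$$
\|b_s(d;j,j')\|_*\le Cs^q\,e^{-|d|/2-(|j|+|j'|)/10}.
$$

View $b_s$ as a vector in $\ell^2(\mathbb Z)\otimes L^2(\mathbb T^2)\otimes\mathcal E$. Let $Q$ project onto $|d|,|j|,|j'|\le\Lambda$ and $G\le2\Lambda^3$. Because $\|G^kv\|\le\Lambda^{3k}\|v\|_*$, the part of $v$ above the energy cutoff has norm at most $2^{-k}\|v\|_*$. Thus

$$
\|b_s\|\le Cs^q,\qquad\|(1+|j|+|j'|)^4(1-Q)b_s\|\le Cs^qe^{-ck}.\tag{C1}
$$

Now divide Eq. (B2) by $2s^2\sigma_tW^s$, for $|d|\le\Lambda$ and $s\ge\Lambda^3$. For each $d$, the resulting coefficients are rational in $s$. The following bounds hold for complex $s$ with $|s|\ge\Lambda^3$.

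- The coefficient on the left is $[t(t+2)/2+d^2/2+G]/(2s^2)$. It commutes with $Q$ and equals $1+O(1/|s|)$ on the range of $Q$.
- The term from level $t-2$ is $[s/(s-1)]^{\bar d}\,b_{s-1}(d)$.
- Every other term carries a factor $\sigma_{t+r}/(2s^2\sigma_t)=O(1/|s|)$, with $-1\le r\le2$. It involves $b_{s-1}$, $b_s$ or $b_{s+1}$, a shift of $d$ by at most 2, bounded multiplication operators, and at most one lowering operator from Eq. (B1) per site.

On a polynomial of degree $2\ell+2$, the operators $\zeta_1\partial_{\zeta_1}$ and $\zeta_2\partial_{\zeta_2}$ act as $\ell+1\mp\mathrm i\partial_\alpha$. Conjugation by $W^s$ replaces $\partial_\alpha$ by $\partial_\alpha+s(\partial_\alpha W)/W$. Each lowering operator thus becomes a polynomial of degree two in $\partial_\alpha/s$ or $\partial_{\alpha'}/s$. Its coefficients and their angular derivatives are uniformly bounded.

Apply $Q$, and use Eq. (C1) to estimate the discarded parts. The vectors $z_s=Qb_s$ then satisfy

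$$
z_s-z_{s-1}=\frac1s\sum_{r=-1}^1A_r(s)z_{s+r}+e_s,\qquad\|e_s\|\le Cs^qe^{-ck}.\tag{C2}
$$

The $A_r(s)$ act on the range of $Q$, are holomorphic for $|s|>\Lambda^3$, and have norm at most a constant $a$. Enlarging $C_0$ changes neither $a$ nor $q$, so we may take $\Lambda$ large compared with both.

### 2. Replacement by a differential equation

We adapt the method of interpolating a near-identity map by a flow [20]. For a holomorphic operator function $Z$, let $\Phi_r(s)$ be the propagator of $dy/ds=Z(s)y/s$ along the segment from $s$ to $s+r$. Its defect in Eq. (C2) is

$$
\mathcal D[Z](s)=s\,[1-\Phi_{-1}(s)]-\sum_{r=-1}^1A_r(s)\Phi_r(s).
$$

Suppose that $\|Z\|\le6a$ on $|s|>\varrho$, where $\varrho\ge\Lambda^3$. The Dyson series gives

$$
Z(s)-\mathcal D[Z](s)=\sum_rA_r(s)+\Big[Z(s)-\int_{s-1}^sZ(s')\,ds'\Big]+\mathcal N[Z](s).
$$

Here $\mathcal N[0]=0$, and $\mathcal N$ has Lipschitz constant $O(1/\varrho)$ in the supremum norm. On $|s|>\varrho+10$, Cauchy's estimate bounds the linear map in brackets by $1/9$. So $Z\mapsto Z-\mathcal D[Z]$ contracts by a factor $1/2$, at the cost of increasing the radius by 10.

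Iterate this map from $Z_0=0$. Successive differences obey $\|Z_{j+1}-Z_j\|\le3a\,2^{-j}$, so all iterates are bounded by $6a$. The choice $Z=Z_k$ satisfies

$$
\|\mathcal D[Z]\|\le3a\,2^{-k}\qquad\text{on }|s|>\Lambda^3+10(k+1).
$$

Take $\rho=C_1k^3$ with $C_1$ large, and define the residuals $\delta_s=z_s-\Phi_1(s-1)z_{s-1}$. Substitution in Eq. (C2) gives

$$
\Big(1+\frac{A_{-1}}s\Big)\Phi_{-1}(s)\,\delta_s=e_s-\frac{\mathcal D[Z]z_s}s+\frac{A_1}s\,\delta_{s+1}.
$$

The operator on the left has a bounded inverse. The supremum of $s^{-q}\|\delta_s\|$ over $s>\rho$ is finite by Eq. (C1), so the last term can be absorbed. We obtain $\|\delta_s\|\le Cs^qe^{-ck}$.

Let $y(u)$ solve $dy/du=Z(e^u)y$ with $y(\log\lfloor\rho\rfloor)=z_{\lfloor\rho\rfloor}$. This is a linear equation on a half-plane, with a holomorphic coefficient bounded by $6a$. Its solution is holomorphic, and its propagator from $\log s'$ to $\log s$ has norm at most $(s/s')^{6a}$ for $s\ge s'$. Summing the residuals gives

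$$
\|y(u)\|\le e^{C|u|},\qquad\|b_s-y(\log s)\|\le e^{-ck}s^C\tag{C3}
$$

for $\operatorname{Re}u>\log\rho$ and integers $s>\rho$.

### 3. The angular average

By Eq. (9), $\sqrt{F_s}=\|\langle(W/3)^sb_s(0)\rangle\|$. The map $b\mapsto\langle(W/3)^sb(0)\rangle$ has norm at most 1. On the range of $Q$ it equals $\sum_{|j|\le\Lambda}I_j(s)\,b(0;j,-j)$, where

$$
I_j(s)=\frac1{2\pi}\int_{-\pi}^\pi\Big(\frac{2+\cos\beta}3\Big)^s\cos(j\beta)\,d\beta.
$$

Substituting $(2+\cos\beta)/3=e^{-x^2}$ on a small fixed interval gives

$$
I_j(s)=\int_{-x_0}^{x_0}e^{-sx^2}h_j(x)\,dx+O(e^{-sx_0^2}).
$$

For $|j|\le\Lambda$, the even function $h_j$ is holomorphic and bounded by a constant within distance $c/\Lambda$ of the interval. Its Taylor coefficients obey $|h_{j,2r}|\le C(C\Lambda)^{2r}$. Its remainder of order $2k$ is at most $C(C\Lambda|x|)^{2k}$ on the interval.

Integrate term by term, using $\Gamma(r+\frac12)\le2k^r$ for $r\le k$. Since $\rho$ is a large multiple of $\Lambda^2k$, extending the integrals to the real line costs $O(e^{-sx_0^2/2})$. For $s>\rho$ we obtain

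$$
I_j(s)=\mathcal I_j(\log s)+O(2^{-k}),\qquad\mathcal I_j(u)=\sum_{r<k}h_{j,2r}\,\Gamma(r+\tfrac12)\,e^{-(r+1/2)u}.
$$

On $\operatorname{Re}u>\log\rho$, the term with index $r$ is at most $C2^{-r}$, so $\mathcal I_j$ is bounded there.

Finally, define

$$
\Psi(u)=\sum_{|j|\le\Lambda}\mathcal I_j(u)\,y(u)(0;j,-j),\qquad\mathcal F(u)=\langle\Psi(\bar u)|\Psi(u)\rangle_{\mathcal E}.
$$

The function $\mathcal F$ is holomorphic and equals $\|\Psi(u)\|^2$ for real $u$. The number of terms is at most $\rho\le e^{|u|}$, so Eq. (C3) gives both bounds in Eq. (11). This proves Proposition 2. ∎
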